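# Cookie cutters and the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^d$ be a connected compact domain with $C^1$ boundary. We prove that every $d+1$ masses can be bisected by a homothetic copy of $C$ or a half-space if and only if $\chi(C)\ne0$. The existence part extends to prescribed unequal fractions. For non-smooth sets we prove a bisection theorem without reflections under a symmetry hypothesis, and we construct a convex polytope for which bisection fails even with reflections. These results correct two theorems of Schnider and Soberón. We also answer their question about $d+2$ masses.

## 1. Introduction

Throughout, $d\ge2$. A *mass* is an absolutely continuous probability measure on $\mathbb R^d$. A set *bisects* a family of masses if it has measure $1/2$ in each of them.

A *homothet* of $C$ is a set $sC+c$ with $s>0$. A *similar copy* is the image of a homothet under $O(d)$. A *limit* of sets is a limit of their indicator functions in $L^1_{\rm loc}$, and masses are continuous under such limits. Limits count as copies only when we say so.

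A *$C^1$ domain* is a nonempty compact $d$-dimensional $C^1$ submanifold with boundary of $\mathbb R^d$. We write $B(x,\rho)$ for an open ball, $B_\rho=B(0,\rho)$, and $|E|$ for volume.

### Previous work

Stone and Tukey [ST] proved that any $d+1$ masses are bisected by a ball or a half-space. Bárány, Hubard and Jerónimo [BHJ] cut arbitrary fractions from $d+1$ well-separated convex bodies by a ball. Gromov [G] treated the analogue for points: every simplex has a homothet inscribed in any smooth hypersurface homeomorphic to a sphere.

The strongest statements for general shapes that I know are those of Schnider and Soberón [SS]. They bisect $d+1$ masses by homothets of smooth star-shaped sets, and by similar copies of cubes and cylinders, with limits allowed. Their two main theorems assert the same for

* homothets of **every** smooth domain [SS, Theorem 1.1];
* similar copies of **every** compact set with nonempty interior and one smooth boundary point [SS, Theorem 1.3].

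They ask whether some shape always bisects $d+2$ masses (Question 7.1), and for which shapes homothets suffice (Question 7.2).

Both general assertions turn out to be false, so they cannot be strengthened as stated. We replace the first by a sharp theorem with a stronger conclusion. We prove the second, without reflections, for several classes of symmetric sets.

### Results

**Theorem A.** *Let $C$ be a connected $C^1$ domain. Every $d+1$ masses are bisected by a homothet of $C$ or by a half-space if and only if $\chi(C)\neq0$.*

The limits of homothets of such a set are the homothets, the half-spaces, $\emptyset$ and $\mathbb R^d$ (Section 2). So Theorem A answers Question 7.2 for connected smooth shapes. A round planar annulus has $\chi=0$ and all its similar copies are homothets, so it contradicts both assertions above.

The existence part holds in a stronger form. For $\mu=(\mu_0,\dots,\mu_d)$, let $\Sigma\subset\mathbb R^{d+1}$ be the set of vectors $\mu(H)$, where $H$ is a half-space, $\emptyset$ or $\mathbb R^d$. Put $\mathbf m=(\frac12,\dots,\frac12)$.

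**Theorem B.** *Suppose that no half-space bisects $\mu$, and let $\alpha$ lie in the component of $\mathbb R^{d+1}\setminus\Sigma$ containing $\mathbf m$. Then every $C^1$ domain $C$ with $\chi(C)\ne0$, connected or not, has a homothet $D$ with $\mu(D)=\alpha$.*

*Moreover, there is $\varepsilon=\varepsilon(\mu,\alpha)>0$ such that the same holds for the possibly non-smooth set $S^{-1}(C)$ whenever $S-\mathrm{id}:\mathbb R^d\to\mathbb R^d$ is $\varepsilon$-Lipschitz.*

If no hyperplane meets the convex hulls of all $d+1$ supports, then $\Sigma$ misses $(0,1)^{d+1}$, so every $\alpha\in(0,1)^{d+1}$ is attained. This extends the existence result of [BHJ] from balls to all $C^1$ domains with $\chi\ne0$.

**Theorem C.** *Let $C$ be compact and star-shaped about an interior point $0$, and suppose that some half-space is a limit of homothets of $C$. Suppose that $C$ is invariant under one of the following groups $\Gamma\subset SO(d)$:*

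1. *the diagonal $\pm1$ matrices of determinant $1$;*
2. *$\{\pm I\}$, where $d$ is a power of $2$;*
3. *$(\mathbb Z/2)^k$ permuting the vertices of a centred regular simplex simply transitively, where $d+1=2^k$.*

*Then every $d+1$ masses are bisected by a half-space or by a set $R(sC+c)$ with $R\in SO(d)$ and $s>0$.*

The hypothesis on limits holds if $C$ has one smooth boundary point, and it holds for every convex body. Besides cubes and cylinders, the theorem therefore covers all convex bodies symmetric in the $d$ coordinate hyperplanes, all Platonic solids, and all centrally symmetric planar convex bodies. Symmetry in $d-1$ coordinate hyperplanes is not enough:

**Theorem D.** *In every dimension $d\ge 2$ there are a convex polytope $K$, symmetric in $d-1$ coordinate hyperplanes, and $d+1$ masses that are bisected by no similar copy of $K$ and by no limit of similar copies.*

The answer to Question 7.1 depends on which limits are admitted. We settle both versions.

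**Theorem E.** *(a) For every bounded measurable set $C$ there are $d+2$ masses with smooth positive densities that are bisected by no similar copy of $C$ and by no half-space.*

*(b) There is a compact star-shaped set, with nonempty interior and a smooth boundary point, such that any finite number of masses are bisected by a limit of its homothets.*

We do not classify all non-smooth shapes, nor the disconnected domains whose components have nonzero Euler characteristics summing to zero.

**Relation to earlier arguments.** In [SS, Section 6], the parametrization at infinity is carried over from the star-shaped case, where it relies on each ray meeting the boundary once. The non-smooth case uses [SS, Theorem 4.2], which fails because the determinant of a frame is an equivariant function without zeros. Their theorems on cubes and cylinders are true, and they follow from Theorem C.

Section 4 generalizes their even-versus-odd degree argument for cylinders. The use of degree and Euler characteristic for inscribed homothets goes back, to my knowledge, to [G]. Perturbing a base measure by signed densities to obtain counterexamples also appears in [So].

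## 2. Existence: proof of Theorem B

Write the homothets of a set $C$ as
$$C_{x,r}=(C-x)/r,\qquad x\in\mathbb R^d,\ r>0 .$$
For $(a,v)\in S^d\subset\mathbb R\times\mathbb R^d$, let $H(a,v)=\{y:a+\langle v,y\rangle\ge0\}$. These sets are the half-spaces, $\emptyset$ and $\mathbb R^d$. For fixed $\rho$,
$$\sup_{(a,v)\in S^d}\big|\{y\in B_\rho:|a+\langle v,y\rangle|\le\tau\}\big|\to0\qquad(\tau\to0).\tag{1}$$
Indeed, if $\tau\le\frac12$ and the set is nonempty, then $|v|\ge1/(2+2\rho)$, so the set lies in a thin slab.

Let $C$ be a $C^1$ domain. Choose a $C^1$ function $g$ with $C=\{g\ge0\}$, with $\nabla g\ne0$ on $\{g=0\}=\partial C$, and with $g=-1$ outside a compact set. Put
$$N_r(x)=|(g(x),r\nabla g(x))|,\qquad G_r(x)=(g(x),r\nabla g(x))/N_r(x)\in S^d.$$
For $r\le1$ we have $N_r\ge r\min N_1>0$. Since $\nabla g$ is uniformly continuous,
$$g(x+ry)/N_r(x)=a+\langle v,y\rangle+o(1),\qquad (a,v)=G_r(x),\tag{2}$$
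as $r\to0$, uniformly in $x\in\mathbb R^d$ and in bounded $y$. Together with (1), this gives the following.

**Lemma 1.** *For each $\rho$, the volume of $(C_{x,r}\triangle H(G_r(x)))\cap B_\rho$ tends to $0$ as $r\to0$, uniformly in $x$.*

Passing to subsequences, every limit of homothets is a homothet or some $H(a,v)$, up to a null set. Every half-space occurs, since every unit vector is an inner normal of $\partial C$.

**Proof of Theorem B.** The map $\Phi(a,v)=\mu(H(a,v))$ is continuous on $S^d$ and has image $\Sigma$. The map $\Phi-\mathbf m$ is odd and has no zero. By Borsuk's theorem, $\Phi$ has odd winding number about $\mathbf m$, and hence about $\alpha$.

Let $\varepsilon\le\frac12$. Then $S$ is a homeomorphism, and it extends to the sphere $\mathbb R^d\cup\{\infty\}$. Put $C'=S^{-1}(C)$ and
$$F_r(x)=\mu(C'_{x,r}),\qquad F_r(\infty)=0.$$
This map is jointly continuous in $x$ and $r>0$. Suppose that no homothet has measure vector $\alpha$. Since $0\in\Sigma$, we have $\alpha\ne0$. So the winding number of $F_r$ about $\alpha$ is defined and independent of $r$. As $r\to\infty$, absolute continuity gives $F_r\to0$ uniformly. The winding number is therefore $0$.

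Now consider small $r$. We have $y\in C'_{x,r}$ if and only if $g(Sx+ry')\ge0$, where $y'=(S(x+ry)-Sx)/r$ satisfies $|y'-y|\le\varepsilon|y|$. Put $(a,v)=G_r(Sx)$. By (2), inside $B_\rho$ the sets $C'_{x,r}$ and $H(a,v)$ differ only where $|a+\langle v,y\rangle|\le\varepsilon\rho+o(1)$.

Choose $\rho$ large and then, using (1), $\varepsilon$ small, both depending only on $\mu$ and $\alpha$. For all sufficiently small $r$ we obtain
$$\sup_x|F_r(x)-\Phi(G_r(Sx))|<\operatorname{dist}(\alpha,\Sigma).$$
So $F_r$ and $\Phi\circ G_r\circ S$ have the same winding number about $\alpha$, namely an odd multiple of $\deg G_r$.

The preimage under $G_r$ of the hemisphere $\{a>0\}$ is the interior of $C$. In the chart $v$ on this hemisphere, $G_r$ is a positive multiple of $\nabla g$. Hence $\deg G_r$ is, up to sign, the degree of the Gauss map of $\partial C$. By the Poincaré–Hopf theorem this is $\pm\chi(C)\ne0$, a contradiction. ∎

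Taking $S=\mathrm{id}$ and $\alpha=\mathbf m$ proves the "if" part of Theorem A.

## 3. Euler characteristic zero

Let $C$ be a connected $C^1$ domain with $\chi(C)=0$, and let $n$ be its inner unit normal. The mass $\mu_0$ will force a bisecting homothet either to be a translate $C-x$ with $x\in C$, or to have its boundary very near the origin. The other $d$ masses will encode a nowhere vanishing vector field on $C$.

**Step 1: a vector field.** Hopf's extension theorem [GP, Chapter 3, §6] says that a map of degree zero from the boundary of a compact connected oriented $d$-manifold to $S^{d-1}$ extends over the manifold. So $n$ extends to a continuous map $v:C\to S^{d-1}$.

The functions $x\mapsto\int_{C-x}f$, with $f\in C_c^\infty(\mathbb R^d)$, are uniformly dense among the continuous functions on $C$. To see this, let a signed measure $\lambda$ on $C$ annihilate them all. Then $\int 1_C(x+y)\,d\lambda(x)=0$ for almost every $y$, so $\widehat{1_C}(\xi)\widehat\lambda(-\xi)=0$. The first factor is real analytic and not identically zero, so $\lambda=0$. Density follows from the Hahn–Banach theorem.

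We can therefore choose $f\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ such that
$$V(x)=\int_{C-x}f\qquad\text{satisfies}\qquad|V-v|<\tfrac12\ \text{ on }C.$$
Adding a bump supported outside $C-C$, we may assume $\int f=0$. Note that $V\ne0$ on $C$ and $\langle V,n\rangle>\frac12$ on $\partial C$.

**Step 2: the first mass.** The interior and exterior cone conditions for a $C^1$ domain give $\kappa\in(0,\frac12)$ such that
$$|C\cap B(x,\rho)|\ge\kappa|B_\rho|\qquad(x\in C,\ 0<\rho\le\operatorname{diam}C),\tag{3}$$
$$|B(x,\rho)\setminus C|\ge\kappa|B_\rho|\qquad(x\notin C,\ \rho>0).\tag{4}$$
Choose $L>1$ with $\operatorname{supp}f\subset B_L$ and $\theta:=|C|/|B_L|<\kappa$. Let $U_\rho$ be the uniform probability measure on $B_\rho$. For a small $\eta\in(0,1)$, to be fixed below, put
$$\mu_0=(1-b)U_{\eta^2}+bU_L,\qquad b=\frac1{2(1-\theta)}<1 .$$
Then $(1-b)+b\theta=\frac12$.

We claim that every homothet $D=C_{x,r}$ with $\mu_0(D)=\frac12$ has one of two types:

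* **(I)** $r=1$ and $x\in C$;
* **(II)** $r\le1$ and $\partial D$ meets $B_{\eta^2}$.

The equation $\mu_0(D)=\frac12$ forces $U_L(D)\ge\theta$. Hence $|D|\ge|C|$, and $r\le1$. It remains to consider the cases where $D$ misses or contains $B_{\eta^2}$.

If $D$ misses $B_{\eta^2}$, then $x\notin C$, and (4) gives $\mu_0(D)\le b(1-\kappa)<\frac12$, which is impossible.

If $D$ contains $B_{\eta^2}$, then $x\in C$ and $U_L(D)=\theta<\kappa$. By (3), $rL>\operatorname{diam}C$, so $D\subset B_L$. Then $|D|=\theta|B_L|=|C|$, so $r=1$. This proves the claim.

**Step 3: the other masses.** Define vector measures
$$W(E)=c_d\int_{(E/\eta)\cap B_1}y\,dy,\qquad \nu(E)=\int_Ef+MW(E),\qquad M=2\|f\|_{L^1}+1.$$
Here $c_d>0$ is chosen so that $W(H(0,u))=u$ for unit vectors $u$. We show that, for small $\eta$, $\nu(D)\ne0$ for every homothet or half-space $D$ bisecting $\mu_0$.

*Half-spaces.* Such a half-space has the origin on its boundary. So $|W(D)|=1$, and $\nu(D)\neq0$.

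*Type II.* There is $p\in\partial C$ with $|p-x|<r\eta^2$. The set $D/\eta=C_{x,r\eta}$ is a translate of $C_{p,r\eta}$ by a vector of length less than $\eta$. Since $r\eta\le\eta$, Lemma 1 gives $W(D)=n(p)+o(1)$, uniformly as $\eta\to0$. For small $\eta$ we have $|W(D)|\ge\frac12$, so $\nu(D)\ne0$.

*Type I.* Here $\nu(D)=V(x)+MW(D)$. If $B_\eta\subset D$, then $W(D)=0$ and $\nu(D)=V(x)\ne0$.

Otherwise some $p\in\partial C$ has $|p-x|\le\eta$. For small $\eta$, uniform continuity gives $\langle V(x),n(p)\rangle>0$, and also $\langle\nabla g,n(p)\rangle>0$ on $B(x,\eta)$. Thus $1_D$ is nondecreasing along every chord of $B_\eta$ in the direction $n(p)$. Integrating along these chords gives $\langle W(D),n(p)\rangle\ge0$. Hence $\langle\nu(D),n(p)\rangle>0$.

Fix such an $\eta$. Each coordinate $\nu_i$ has total measure zero and a bounded density supported in $B_L$, where the density of $\mu_0$ is bounded below. For small $t>0$, the measures $\mu_i=\mu_0+t\nu_i$, $1\le i\le d$, are therefore masses. No homothet or half-space bisects $\mu_0,\dots,\mu_d$. This completes the proof of Theorem A. ∎

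## 4. Symmetric sets: proof of Theorem C

Let $G=SO(d)$. Cohomology has coefficients in $\mathbb F_2$. Let $\iota$ generate $H^{d-1}(S^{d-1})$. For a unit vector $n$, define $e:G\to S^{d-1}$ by $e(R)=Rn$.

**Lemma 2.** *For each group $\Gamma$ in Theorem C, the class $e^*\iota$ is not pulled back from $G/\Gamma$.*

*Proof.* The action $G\times S^{d-1}\to S^{d-1}$ pulls $\iota$ back to $e^*\iota\times1+1\times\iota$. Its composite with $R\mapsto(R,R^{-1}n)$ is constant. Hence $e^*\iota$ is invariant under inversion in $G$, and we may work with $\Gamma\backslash G$ instead.

Write $\Gamma\cong(\mathbb Z/2)^k$. Then $A=H^*(B\Gamma)$ is a polynomial ring on $k$ generators of degree one. The representation $\mathbb R^d$ splits into nontrivial characters $\ell_1,\dots,\ell_d\in A^1$, which span $A^1$. Its Stiefel–Whitney classes $w_1,\dots,w_d$ are the elementary symmetric functions of the $\ell_i$. So $w_d\ne0$, and the only common zero of the $w_j$ over $\overline{\mathbb F}_2$ is the origin.

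At most $k$ of the $w_j$ are nonzero:

* In case 1, $k=d-1$ and $w_1=0$.
* In case 2, $k=1$ and $(1+\ell)^d=1+\ell^d$.
* In case 3, the $\ell_i$ are all the nonzero elements of $A^1$. The polynomial $\prod_{\ell\in A^1}(X+\ell)$ is additive in $X$, so it involves only $X,X^2,X^4,\dots,X^{2^k}$.

Thus the nonzero $w_j$ form a homogeneous system of parameters of $A$, and hence a regular sequence.

Consider the Serre spectral sequence of the principal bundle $G\to E\Gamma\times_\Gamma G\to B\Gamma$, whose total space is homotopy equivalent to $\Gamma\backslash G$. By Borel [B], $H^*(G)$ has a basis of square-free monomials $x_J$ in classes $x_2,\dots,x_d$, where $x_j$ has degree $j-1$ and transgresses to $w_j$. The Leibniz rule and regularity give, by induction on $r$,
$$E_r=A/(w_j:j<r)\ \otimes\ \operatorname{span}\big\{x_J: \text{each } j\in J \text{ has } j\ge r\text{ or }w_j=0\big\}.$$
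In particular $w_d\ne0$ on the page $E_d$. Comparison with the associated sphere bundle shows that $e^*\iota$ transgresses to $w_d$. So $e^*\iota$ is not the restriction of a class on the total space. ∎

**Proof of Theorem C.** Suppose that the conclusion fails for $\mu$.

Let $Y=\mathbb R^{d+1}\setminus\{\mathbf m\}$, $Y_-=\{y_0<\frac12\}$, $Y_+=\{y_0>\frac12\}$ and $I=[0,1]$. Call a map $\Psi:X\times I\to Y$ *admissible* if it sends $X\times\{0\}$ into $Y_-$ and $X\times\{1\}$ into $Y_+$. Pulling back the generator of $H^d(Y,Y_-\cup Y_+)\cong\mathbb F_2$ gives a class
$$[\Psi]\in H^d(X\times I,X\times\partial I)\cong H^{d-1}(X).$$
This class is natural in $X$ and invariant under admissible homotopies.

Call a parameter $(s,c)\in(0,\infty)\times\mathbb R^d$ *light* if $\mu_0(R(sC+c))<\frac12$ for all $R\in G$. Call it *heavy* if this measure exceeds $\frac12$ for all $R$. By star-shapedness, decreasing $s$ preserves lightness and increasing $s$ preserves heaviness. For $c$ in any compact set, all small $s$ are light and all large $s$ are heavy. So the light parameters form a path-connected set, and so do the heavy ones.

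A path $\beta=(s(t),c(t))$ from a light to a heavy parameter gives an admissible map
$$\Psi_\beta:G\times I\to Y,\qquad\Psi_\beta(R,t)=\mu\big(R(s(t)C+c(t))\big).$$
The parameter space is convex, so any two such paths are homotopic through such paths. Hence $[\Psi_\beta]$ is independent of $\beta$. If $c(t)=0$ for all $t$, then $\Psi_\beta$ factors through $(G/\Gamma)\times I$. Thus $[\Psi_\beta]$ is pulled back from $G/\Gamma$.

We now compute this class with another path. The admissible map
$$\Psi_H(u,t)=\mu\big(H(-\cos\pi t,\,u\sin\pi t)\big),\qquad u\in S^{d-1},$$
has class $\iota$, because the map $\Phi$ of Section 2 has odd winding number about $\mathbf m$. Restricting $t$ to $[\tau,1-\tau]$, for small $\tau>0$, does not change the class.

Let homothets $D_j$ converge to a half-space $H_0$ with inner normal $n$. On $[\tau,1-\tau]$, write $H(-\cos\pi t,n\sin\pi t)=H_0+\lambda(t)n$. Then
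$$\mu\big(R(D_j+\lambda(t)n)\big)\to\Psi_H(Rn,t)$$
uniformly in $R$ and $t$. For large $j$, the path $\beta(t)=D_j+\lambda(t)n$ therefore runs from light to heavy, and the linear homotopy between the two maps is admissible. So $[\Psi_\beta]=e^*\iota$, contradicting Lemma 2. ∎

## 5. A convex counterexample: proof of Theorem D

Put $m=d-1$. The polytope will be a long, slightly asymmetric spindle. The first step finds one odd kernel that detects the direction of the spindle from every point of its axis.

Let $h$ be positive on $(0,1)$ and zero elsewhere. Define its *profiles* by
$$P_x(\xi)=h(x+\xi h(x))/h(x),\qquad 0<x<1.$$

**Lemma 3.** *There are such a continuous function $h$, concave and piecewise linear on $[0,1]$, and an odd $k\in C_c^\infty(\mathbb R)$, such that $\int kP_x^m\ge1$ for all $x\in(0,1)$.*

*Proof.* Start with $h_0(x)=x(1-x)(1+bx)^{1/m}$ on $[0,1]$, where $b\in(0,1)$ is small enough that $h_0$ is concave. Its profiles converge locally uniformly to $(1+\xi)_+$ as $x\to0$. As $x\to1$ they converge to $(1-\beta\xi)_+$, where $\beta=(1+b)^{1/m}>1$.

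The odd parts of the $m$-th powers of these two limits are linearly independent, since they fail to be smooth at $\pm1$ and at $\pm1/\beta$ respectively. So some odd $k_0\in C_c^\infty$ has positive integral against both powers. Then $\int k_0P_x^m$ is bounded on $(0,1)$, and it exceeds a positive constant near both endpoints.

Let $\varphi$ be an even bump of integral $1$ supported in $(-\frac12,\frac12)$, and put $k_1=(-1)^{m+1}\varphi^{(2m+1)}$. For $|\xi|\le\frac12$ we have $x+\xi h_0(x)\in[0,1]$. On $[0,1]$, the function $h_0^m$ is a polynomial of degree $2m+1$ with leading coefficient $(-1)^mb$. Integration by parts gives
$$\int k_1P_x^m=(2m+1)!\,b\,h_0(x)^{m+1}>0.$$
A suitable positive combination $k$ of $k_0$ and $k_1$ therefore has $\int kP_x^m\ge2$ for all $x$.

Let $h$ be the piecewise linear interpolant of $h_0$ on a fine grid of $[0,1]$. As the mesh tends to $0$, we have $\|h'-h_0'\|_\infty\to0$. Hence $|h-h_0|\le o(1)\min(x,1-x)$, so $h/h_0\to1$ uniformly on $(0,1)$. Since $h_0$ is Lipschitz, the profiles of $h$ converge to those of $h_0$, uniformly in $x$ and in bounded $\xi$. So a sufficiently fine grid works. ∎

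Let $\Lambda$ be a Lipschitz constant of $h$. For small $\varepsilon>0$, define the convex polytope
$$K=\{(t,y)\in\mathbb R\times\mathbb R^m:\ 0\le\varepsilon t\le1,\ \|y\|_\infty\le h(\varepsilon t)\}.$$
Every homothet of $K$ has the form
$$D=\{(t,y):0\le x+\varepsilon rt\le1,\ \|y-c\|_\infty\le w(t)\},\qquad w(t)=h(x+\varepsilon rt)/r,$$
with $x\in\mathbb R$, $c\in\mathbb R^m$ and $r>0$. The function $w$ is $\Lambda\varepsilon$-Lipschitz.

Let $\gamma$ be the centred isotropic Gaussian measure for which $\mathbb R\times[-1,1]^m$ has measure $\frac12$. Let $\gamma'$ be its marginal on $\mathbb R^m$. Call $D$ *balanced* if $|\gamma(D)-\frac12|\le\varepsilon$.

Put $Q=c+[-w(0),w(0)]^m$. The $\gamma'$-measure of a cube is Lipschitz in its side length, uniformly in its centre. Hence, uniformly over balanced $D$,
$$\gamma'(Q)=\tfrac12+O(\varepsilon),\qquad w(0)\ge1-o(1)\quad(\varepsilon\to0).\tag{5}$$
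The second statement holds because a cube has the largest Gaussian measure when it is centred. In particular $0<x<1$ when $\varepsilon$ is small.

Let $J(z)=k(|z|)z/|z|$, with $J(0)=0$. This function is continuous and compactly supported. For $\delta\in(0,\frac14)$, define vector measures
$$U(E)=\varepsilon\int_EJ(\varepsilon z)\,dz,\qquad W(E)=\int_{E\cap B_{1-\delta}}z\,dz .$$
Write $U=(U_1,U')$ and $W=(W_1,W')$ according to $\mathbb R\times\mathbb R^m$.

**Claim 1.** *If $\delta$ and $\varepsilon$ are small enough, every balanced $D\supset B_{1-2\delta}$ has $U_1(D)\ge1$ and $\|U'(D)\|_1\le\frac12$.*

*Proof.* The cube $Q$ contains $[-1+2\delta,1-2\delta]^m$. Together with (5), this forces $c\to0$ and $w(0)\to1$, uniformly as $\delta,\varepsilon\to0$. Substituting $\xi=\varepsilon t$ gives
$$U(D)=\int_{\mathbb R}\int_{\|y-c\|_\infty\le w(0)P_x(\xi/w(0))}J(\xi,\varepsilon y)\,dy\,d\xi .$$
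The profiles are $\Lambda$-Lipschitz with $P_x(0)=1$, and $J(\xi,0)=k(\xi)e_1$. Hence, uniformly,
$$U(D)=2^m\Big(\int kP_x^m\Big)e_1+o(1).$$
Lemma 3 finishes the proof. ∎

Fix such a $\delta$.

**Claim 2.** *There is $c_*>0$ such that, for small $\varepsilon$, every balanced $D$ satisfies $|W_1(D)|\le\|W'(D)\|_1$, and also $\|W'(D)\|_1\ge c_*$ if $D\not\supset B_{1-2\delta}$.*

*Proof.* Let $\psi(z)=\frac12((1-\delta)^2-|z|^2)_+$. The divergence theorem gives $W(D)=\int_{\partial D}\psi\,n\,dS$, where $n$ is the inner unit normal. On the side $y_j-c_j=\pm w(t)$, this normal is $(w'(t),\mp e_j)/\sqrt{1+w'(t)^2}$.

By (5), for small $\varepsilon$ we have $w(t)>1-\delta$ for $|t|\le1$, and $|w'|\le1$. So two opposite sides cannot both meet $B_{1-\delta}$, and no coordinate of $W'(D)$ involves cancellation. Therefore
$$\|W'(D)\|_1=\int_{\partial D}\frac{\psi\,dS}{\sqrt{1+w'^2}}\ \ge\ \max\Big(|W_1(D)|,\ \tfrac12\int_{\partial D}\psi\,dS\Big).$$

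Now suppose $D\not\supset B_{1-2\delta}$. A convex set missing $B_{1/2}$ has Gaussian measure at most a constant smaller than $\frac12$. So $D$ meets $B_{1/2}$, and there is $q\in\partial D\cap B_{1-2\delta}$.

By convexity, at least half of $B(q,\delta/2)$ lies outside $D$. Since $\gamma(D)\ge\frac13$, the volume of $D$ in some fixed large ball is bounded below. Contracting this part of $D$ towards $q$ shows that $|D\cap B(q,\delta/2)|$ is bounded below, uniformly in $D$.

The relative isoperimetric inequality now bounds the area of $\partial D\cap B(q,\delta/2)$ from below. On this ball $\psi$ exceeds a positive constant, which gives $c_*$. ∎

Fix $\varepsilon$ satisfying both claims. Choose $M$ with $Mc_*\ge\frac12+\sup_E\|U(E)\|_1$, and put $\nu=U+MW$.

Every balanced $D$ has $\|\nu(D)\|_1\ge\frac12$. If $D\not\supset B_{1-2\delta}$, this follows from the choice of $M$. Otherwise
$$\|\nu(D)\|_1\ge U_1(D)-M|W_1(D)|+M\|W'(D)\|_1-\|U'(D)\|_1\ge\tfrac12 .$$

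For $R\in O(d)$ we have $\gamma(RD)=\gamma(D)$ and $\nu(RD)=R\nu(D)$. So every similar copy $E$ of $K$ satisfies
$$|\gamma(E)-\tfrac12|>\varepsilon\qquad\text{or}\qquad|\nu(E)|\ge\frac1{2\sqrt d}.\tag{6}$$
The density of $\nu$ is odd, bounded and compactly supported. For small $\lambda>0$, the measures $\gamma,\gamma+\lambda\nu_1,\dots,\gamma+\lambda\nu_d$ are therefore masses. By (6), the measure vectors of all similar copies stay a fixed distance from $\mathbf m$. The same then holds for all limits, which include the half-spaces. ∎

## 6. More masses: proof of Theorem E

### Part (a)

We choose the masses so that a bisecting copy would be a critical point of a certain function at a regular value.

Let $\varphi(y)=c(1+|y|^2)^{-d}$ have integral $1$, and put $\varphi_j(y)=j^{-d}\varphi(y/j)$ for integers $j\ge1$. Let
$$\Delta=\Big\{a\in\ell^1:a_j\ge0,\ \sum a_j=1\Big\},$$
which is a complete metric space. For $a\in\Delta$, put $f_a=\sum a_j\varphi_j$. The derivatives of $\varphi_j$ of each order are bounded uniformly in $j$, so $f_a$ is a smooth positive radial density. Termwise computation gives
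$$|\nabla f_a|\le d\,f_a,\qquad|\operatorname{div}(yf_a)|\le d\,f_a,\tag{7}$$
and both $\nabla f_a$ and $\operatorname{div}(yf_a)$ have integral zero.

Define the smooth function
$$F_a(x,r)=\int_{C_{x,r}}f_a=\int_Cr^{-d}f_a\Big(\frac{z-x}r\Big)dz .$$
We claim that $\frac12$ is a regular value of $F_a$ for some $a$.

Fix a compact set $Z\subset\mathbb R^d\times(0,\infty)$. The set of $a$ for which $F_a$ has no critical point of value $\frac12$ in $Z$ is open in $\Delta$. To see that it is dense, let $e_j$ denote the vertices of $\Delta$. Choose $j$ so large that $F_{e_j}<\frac12$ on a neighbourhood of $Z$. For $a\in\Delta$ and $\lambda>0$, put $a'=(a+\lambda e_j)/(1+\lambda)$. On that neighbourhood,
$$(1+\lambda)(F_{a'}-\tfrac12)=(\tfrac12-F_{e_j})(q-\lambda),\qquad q=\frac{F_a-\frac12}{\frac12-F_{e_j}}.$$
By Sard's theorem, $q$ has arbitrarily small positive regular values $\lambda$. This proves density. Baire's theorem, applied to an exhaustion by compact sets, proves the claim.

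Fix such an $a$, and write $f=f_a$ and $F=F_a$. By (7), the $d+2$ functions
$$f,\qquad f+\frac{\partial_if}{2d}\quad(1\le i\le d),\qquad f+\frac{\operatorname{div}(yf)}{2d}$$
are smooth positive probability densities. Suppose that $RC_{x,r}$ bisects them, with $R\in O(d)$. Since $f$ is radial, we get $F(x,r)=\frac12$ and
$$\nabla_xF=-\frac1r\int_{C_{x,r}}\nabla f=0,\qquad\partial_rF=-\frac1r\int_{C_{x,r}}\operatorname{div}(yf)=0 .$$
This contradicts the choice of $a$.

A half-space $H$ with inner normal $u$ has $\int_H\partial_uf=-\int_{\partial H}f<0$, so it does not bisect these masses either. ∎

### Part (b)

Let $A_1,A_2,\dots$ list the finite unions of compact intervals with rational endpoints, each infinitely often. Put $u_j=2^{-j}$, $r_j=8^{-j}$ and
$$E=\{0\}\cup\bigcup_{j\ge1}\big(u_j+r_j(A_j\cap[-j,j])\big).$$
The intervals $u_j+r_j[-j,j]$ are pairwise disjoint, and $E$ is compact. Define
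$$C=\overline{B_{1/2}}\ \cup\ \{t(u,z,1):0\le t\le2,\ u\in E,\ z\in[-1,1]^{d-2}\}.$$
This set is compact and star-shaped, and its boundary is smooth near $-e_d/2$.

Put $p_j=u_je_1+e_d$. For fixed $y$ and large $j$,
$$y\in C_{p_j,r_j}\iff\frac{y_1-u_jy_d}{1+r_jy_d}\in A_j .$$
Along a subsequence with $A_j=A$, these homothets therefore converge to $\{y:y_1\in A\}$. The set of limits is closed, so it contains $\{y:y_1\in A\}$ for every measurable $A\subset\mathbb R$.

Given finitely many masses, their first marginals are nonatomic. Lyapunov's convexity theorem says that the range of a nonatomic finite-dimensional vector measure is convex. It gives a set $A$ of measure $\frac12$ in every marginal, and the corresponding limit bisects all the masses. ∎
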